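\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand\C{\mathbb{C}}
\newcommand\Ordo{\mathcal{O}}
\newcommand\local{\mathcal{O}_n}
\newcommand\m{\mathfrak{m}}
\renewcommand\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[]{An interpolation approach to the uniform Artin-Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huneke's uniform Artin-Rees lemma for analytic local rings. It rests on a Lagrange type interpolation formula on the fibres of a finite map, which is estimated by a change of variables. No resolution of singularities, currents, homological algebra or Brian\c con-Skoda theorem is needed.
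\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The classical lemma of Artin and Rees compares the $I$-adic filtration of a submodule with the one that it inherits from the ambient module.

\begin{theorem}[Artin-Rees]
If $N\subset M$ are finitely generated modules over a Noetherian ring and $I$ is an ideal, then for some $\mu$ one has
\begin{align*}
I^{\mu+r}M\cap N=I^r(I^\mu M\cap N),\qquad r\geq 0.
\end{align*}
\end{theorem}

In particular $I^{\mu+r}M\cap N\subset I^rN$. Huneke, \cite{H92}, proved that in a large class of rings, including all Noetherian local rings, a single $\mu$ makes this inclusion true for every $I$. His argument needs two inputs on each quotient of the ring by a prime ideal. One is a nonzero element that makes the Brian\c con-Skoda theorem, \cite{BS74}, hold uniformly. It comes from the Jacobian theorem of Lipman and Sathaye, \cite{LS81}, or from tight closure. The other is a nonzero element that uniformly annihilates the homology of a class of free complexes. Ma, McDonald, R.G.\ and Schwede, \cite{MMRS25}, found a new route to the first input, through derived categories and alterations, and extended the result to quasi-excellent rings of finite dimension. In the analytic setting, Sznajdman, \cite{S11}, gave a different proof, using products of residue currents and Hironaka's theorem; see also \cite{L13}.

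We prove the main theorem of \cite{S11} using only textbook facts.

\begin{theorem}\label{AR}
Let $(X,x)$ be a germ of an analytic variety and let $N\subset M$ be finitely generated $\Ordo_{X,x}$-modules. There is an integer $\mu$ such that
\begin{align*}
I^{\mu+r}M\cap N\subset I^rN
\end{align*}
for all ideals $I\subset\Ordo_{X,x}$ and all integers $r\geq0$.
\end{theorem}

The ring $\Ordo_{X,x}$ is a quotient of $\local=\Ordo_{\C^n,0}$ for some $n$. We may regard $M$ and $N$ as $\local$-modules and replace $I$ by its preimage, so it is enough to treat the ring $\local$. Its maximal ideal is denoted by $\m$.

The algebraic frame of our proof is modelled on \cite{H92}: one passes to a prime ideal $P$, allows a multiplier outside $P$, and replaces $I$ by a reduction modulo $P$. The simplification is that both of Huneke's inputs are replaced by one explicit operator, given by a finite sum. Its ingredients are classical. The interpolation kernel goes back to Kronecker and Weil, see \cite{W35,BGVY93}, and traces of holomorphic forms are treated in \cite{G76}. The idea of obtaining Brian\c con-Skoda type inclusions by estimating a residue appears in the work of Lipman and Teissier, \cite{LT81}. Our argument is specific to the analytic setting, and does not recover the more general rings of \cite{H92,MMRS25}.

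Section~\ref{algebra} reduces the theorem to a statement about prime ideals. The operator is constructed in Section~\ref{operator}, and Section~\ref{thepf} completes the proof.

\section{A reduction to prime ideals}\label{algebra}

\begin{lemma}\label{reduction}
Suppose that for each prime ideal $P\subset\local$ there are an element $c\notin P$ and an integer $\kappa\geq 0$ such that
\begin{align}\label{prime}
c\,(I^{\kappa+r}\cap P)\subset I^rP
\end{align}
for all ideals $I$ and all $r\geq0$. Then Theorem~\ref{AR} holds.
\end{lemma}

\begin{proof}
Fix $M$, and suppose that $N$ is maximal among the submodules for which the theorem fails. Then $N\neq M$, so $M/N$ has an associated prime $P=\{a: ae\in N\}$, where $e\in M$. Take $c$ and $\kappa$ as in \eqref{prime}. As $c\notin P$, the module $N'=N+\local ce$ is strictly larger than $N$, so the theorem holds for $N'$ with some constant $\mu'$.

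Let $\phi\in I^{\mu'+\kappa+r}M\cap N$. Then $\phi\in I^{\kappa+r}N'$, that is,
\begin{align*}
\phi=\psi+ace,\qquad \psi\in I^{\kappa+r}N,\quad a\in I^{\kappa+r}.
\end{align*}
Since $ace\in N$ we have $ac\in P$, and hence $a\in P$. Now \eqref{prime} gives $ace\in I^rPe\subset I^rN$. Thus $\mu=\mu'+\kappa$ works for $N$, a contradiction.
\end{proof}

For $P=\m$, the inclusion \eqref{prime} is trivial with $c=1$ and $\kappa=1$. From now on we fix a prime $P$ with $d=\dim\local/P\geq1$, and denote its zero set by $Z$.

\section{An operator associated to a branched covering}\label{operator}

\subsection{Coordinates and coverings}\label{prelim}
The facts about analytic sets recalled here can be found in \cite[Chapter II]{D12} and \cite[Chapter 1]{C89}.

The germ $Z$ has pure dimension $d$, and $P$ consists of all germs that vanish on $Z$. We choose linear coordinates $z=(z',z'')\in\C^d\times\C^{n-d}$ such that $\local/P$ is finite over $\Ordo_d=\C\{z'\}$. For $d<j\leq n$, let $g_j\in\Ordo_d[z_j]$ be a monic polynomial of least degree that belongs to $P$. By minimality $\partial g_j/\partial z_j\notin P$, so
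\begin{align}\label{delta}
\delta:=\det\frac{\partial g}{\partial z''}=\prod_{j>d}\frac{\partial g_j}{\partial z_j}\notin P.
\end{align}
(If $d=n$, then $\delta=1$.) Near $0$, the projection $z\mapsto z'$ is at most $\prod\deg g_j$ to one on $Z$. These choices depend on $P$ only.

Now let $f=(f_1,\dots,f_d)$ be elements of $\m$ whose only common zero on $Z$ is the origin, and let $J$ be the ideal that they generate. Fix a small ball $\Delta\subset\C^n$ about $0$, with $f$ and $g$ holomorphic near its closure. For every sufficiently small ball $B\subset\C^d$ about $0$, the map $f$ makes $Z_B=Z\cap\Delta\cap f^{-1}(B)$ a branched covering of $B$. This means that there is a proper analytic subset $D\subset B$ such that $Z_B\setminus f^{-1}(D)$ is smooth, is dense in $Z_B$, and is a finite unramified holomorphic covering of $B\setminus D$. The sets $Z_B$ shrink to $0$ with $B$.

Let $s_1(w),\dots,s_\nu(w)$ be the points of $Z_B$ over $w\in B\setminus D$. Locally they are holomorphic functions of $w$. We write $s_l=(s_l',s_l'')$ and put
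\begin{align*}
\gamma_l=\det\frac{\partial s_l'}{\partial w},\qquad \Gamma=\sum_{l=1}^\nu|\gamma_l|^2.
\end{align*}
The real Jacobian of $s_l'$ is $|\gamma_l|^2$. By the change of variables formula, the integral of $\Gamma$ is therefore the volume of the projection of $Z_B\setminus f^{-1}(D)$ to the $z'$-space, counted with multiplicity. This projection is a bounded set and the multiplicity is bounded, so
\begin{align}\label{volume}
\int_B\Gamma<\infty.
\end{align}

\subsection{The interpolation formula}
Set $F=(f,g)\colon\Delta\to\C^n$, with Jacobian matrix $F'$, and define
\begin{align*}
h(z,\zeta)=\int_0^1F'(\zeta+t(z-\zeta))\,dt,\qquad H=\det h.
\end{align*}
The function $H$ is holomorphic and bounded on $\Delta\times\Delta$. Since $F(z)-F(\zeta)=h(z,\zeta)(z-\zeta)$ and $F(s_l(w))=(w,0)$, we have
\begin{align}\label{offdiag}
H(s_k,s_l)=0,\qquad k\neq l.
\end{align}
Differentiating $F(s_l(w))=(w,0)$ gives the block matrix identity
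\begin{align*}
F'(s_l)\begin{pmatrix}\partial s_l'/\partial w&0\\ \partial s_l''/\partial w&\mathrm{Id}\end{pmatrix}
=\begin{pmatrix}\mathrm{Id}&*\\0&(\partial g/\partial z'')(s_l)\end{pmatrix},
\end{align*}
and on taking determinants we get
\begin{align}\label{diag}
H(s_l,s_l)\,\gamma_l=\delta(s_l).
\end{align}

Given $\phi\in\local$, take $B$ so small that $\phi$ is defined and bounded on $Z_B$, and let
\begin{align}\label{Phi}
\Phi(z,w)=\sum_{l=1}^\nu\phi(s_l(w))\,H(z,s_l(w))\,\gamma_l(w).
\end{align}
The sum does not depend on the numbering of the sheets, so it is holomorphic on $\Delta\times(B\setminus D)$. By the Cauchy-Schwarz inequality,
\begin{align}\label{bound}
|\Phi(z,w)|^2\leq C\,\Gamma(w)\max_l|\phi(s_l(w))|^2,
\end{align}
so $\Phi$ is square integrable by \eqref{volume}. A square integrable holomorphic function extends holomorphically across a proper analytic subset, \cite[Lemma VIII.7.3]{D12}. Hence $\Phi$ is holomorphic on $\Delta\times B$. Its germ at the origin is unaffected by shrinking $B$, and we obtain a $\C$-linear operator
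\begin{align*}
T\colon\local\to\local,\qquad (T\phi)(z)=\Phi(z,f(z)).
\end{align*}

\begin{example}
If $n=d=1$, then
\begin{align*}
\Phi(z,w)=\sum_l\phi(s_l)\frac{f(z)-w}{(z-s_l)f'(s_l)},
\end{align*}
which is Lagrange's interpolation formula for the zeros of $f-w$.
\end{example}

\begin{proposition}\label{Tprop}
Put $S\phi=\delta\phi-T\phi$. Then $S(\local)\subset P$, and $S\phi=\delta\phi$ for $\phi\in P$. Moreover,
\begin{align}\label{transversal}
\delta\,(J^r\cap P)\subset J^rP,\qquad r\geq0.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{offdiag} and \eqref{diag}, $\Phi(s_k(w),w)=\delta(s_k(w))\phi(s_k(w))$. So $T\phi=\delta\phi$ on a dense subset of $Z$ near $0$, and thus $S\phi\in P$. If $\phi\in P$, then $\Phi=0$, so $S\phi=\delta\phi$.

Replacing $\phi$ by $f_i\phi$ multiplies $\Phi$ by $w_i$. Hence $T$, and therefore $S$, commutes with multiplication by $f_i$. If $\phi=\sum_{|\alpha|=r}f^\alpha\phi_\alpha$ belongs to $P$, it follows that $\delta\phi=S\phi=\sum f^\alpha S\phi_\alpha\in J^rP$.
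\end{proof}

\section{The Artin-Rees lemma}\label{thepf}

By Lemma~\ref{reduction} and \eqref{delta}, Theorem~\ref{AR} is a consequence of the following explicit form of \eqref{prime}.

\begin{proposition}\label{main}
For every ideal $I\subset\local$ and every $r\geq0$,
\begin{align*}
\delta^2\,(I^{d+r}\cap P)\subset I^rP.
\end{align*}
\end{proposition}

\begin{proof}
The case $I=\local$ is trivial. We may then assume that $I$ is $\m$-primary. Indeed, the statement for the ideals $I+\m^k$ puts the left hand side in $\bigcap_k(I^rP+\m^k)$, which equals $I^rP$ by Krull's intersection theorem.

In a $d$-dimensional Noetherian local ring with infinite residue field, an ideal primary to the maximal ideal has a reduction generated by $d$ elements, \cite[Theorem 14.14]{M86}. For the ring $\local/P$ this says that there is an ideal $J=(f_1,\dots,f_d)\subset I$ such that $I^{q+1}\subset JI^q+P$ for some $q$. If $u$ is a tuple of generators of $I$, then $|u|^{q+1}\leq C|f||u|^q$ on $Z$ near $0$, and so
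\begin{align}\label{size}
|u|\leq C|f|\quad\text{on } Z \text{ near } 0.
\end{align}
In particular the origin is the only zero of $f$ on $Z$, and Section~\ref{operator} provides operators $T$ and $S$. From \eqref{size} and Lemma~\ref{estimate} below we get
\begin{align}\label{TI}
T(I^{d+r-1})\subset J^r,\qquad r\geq1.
\end{align}

We claim that
\begin{align}\label{claim}
\delta\,S(I^{d+r})\subset I^rP,\qquad r\geq0.
\end{align}
This proves the proposition, since $\delta S\phi=\delta^2\phi$ for $\phi\in P$. For $r=0$ the claim holds because $S$ takes values in $P$. Let $r\geq1$, and assume the claim for $r-1$. As $S$ is additive, it suffices to consider a product $a\phi$ with $a\in I$ and $\phi\in I^{d+r-1}$. We have
\begin{align*}
S(a\phi)-aS\phi=aT\phi-T(a\phi).
\end{align*}
The left hand side lies in $P$, and the right hand side lies in $J^r$ by \eqref{TI}. Multiplying by $\delta$ and using \eqref{transversal} and the induction hypothesis, we find
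\begin{align*}
\delta S(a\phi)\in a\,\delta S\phi+J^rP\subset I\cdot I^{r-1}P+J^rP= I^rP.
\end{align*}
This proves \eqref{claim}.
\end{proof}

It remains to prove the estimate that gave \eqref{TI}.

\begin{lemma}\label{estimate}
Let $r\geq1$ and $\phi\in\local$. If $|\phi|\leq C|f|^{d+r-1}$ on $Z$ near $0$, then $T\phi\in J^r$.
\end{lemma}

\begin{proof}
For small $B$, \eqref{bound} gives $|\Phi(z,w)|^2\leq C|w|^{2(d+r-1)}\Gamma(w)$. Expand $\Phi=\sum_\alpha c_\alpha(z)w^\alpha$. The monomials $w^\alpha$ are orthogonal on the ball $|w|<\epsilon$, with squared norms $C_\alpha\epsilon^{2(d+|\alpha|)}$, where $C_\alpha>0$. Therefore
\begin{align*}
C_\alpha|c_\alpha(z)|^2\epsilon^{2(d+|\alpha|)}\leq\int_{|w|<\epsilon}|\Phi(z,\cdot)|^2
\leq C\epsilon^{2(d+r-1)}\int_{|w|<\epsilon}\Gamma.
\end{align*}
By \eqref{volume} the last integral tends to zero with $\epsilon$, so $c_\alpha=0$ whenever $|\alpha|\leq r-1$. Thus the germ of $\Phi$ belongs to $(w_1,\dots,w_d)^r$, and substituting $w=f(z)$ yields $T\phi\in J^r$.
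\end{proof}

\begin{remark}
The two inputs of \cite{H92} correspond to \eqref{TI} and \eqref{transversal}. Since $T\phi\equiv\delta\phi$ modulo $P$, the former gives $\delta I^{d+r-1}\subset J^r+P$, an inclusion of the kind usually derived from \cite{LS81}. The latter does the work of the uniform annihilator of homology.
\end{remark}

\begin{thebibliography}{MMRS25}

\bibitem[BGVY93]{BGVY93}
C.~Berenstein, R.~Gay, A.~Vidras and A.~Yger, \emph{Residue currents and Bezout identities}, Progress in Mathematics 114, Birkh\"auser, Basel (1993).

\bibitem[BS74]{BS74}
J.~Brian\c con and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$}, C. R. Acad. Sci. Paris S\'er. A {\bf 278}, 949--951 (1974).

\bibitem[C89]{C89}
E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht (1989).

\bibitem[D12]{D12}
J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, Grenoble (2012).

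\bibitem[G76]{G76}
P.~Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. {\bf 35}, 321--390 (1976).

\bibitem[H92]{H92}
C.~Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. {\bf 107}, 203--223 (1992).

\bibitem[LS81]{LS81}
J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con-Skoda}, Michigan Math. J. {\bf 28}, 199--222 (1981).

\bibitem[LT81]{LT81}
J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals}, Michigan Math. J. {\bf 28}, 97--116 (1981).

\bibitem[L13]{L13}
J.~Lundqvist, \emph{An effective uniform Artin-Rees lemma}, arXiv:1306.5956 (2013).

\bibitem[MMRS25]{MMRS25}
L.~Ma, P.~M.~McDonald, R.~R.G. and K.~Schwede, \emph{The Brian\c con-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540 (2025).

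\bibitem[M86]{M86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press (1986).

\bibitem[S11]{S11}
J.~Sznajdman, \emph{A residue calculus approach to the uniform Artin-Rees lemma}, arXiv:1106.5154 (2011).

\bibitem[W35]{W35}
A.~Weil, \emph{L'int\'egrale de Cauchy et les fonctions de plusieurs variables}, Math. Ann. {\bf 111}, 178--182 (1935).

\end{thebibliography}

\end{document}
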